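\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kill}{\textnormal{Kill}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bta}{\bar{\eta}}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\bd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title{On the vanishing of the reduced Koszul map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier proved that the reduced Koszul map of a Lie algebra over a $\Q$-algebra, graded in a torsion-free abelian group, vanishes outside degree~0. We deduce this from a single three-term computation. The computation is valid over every commutative ring, so it also removes the assumption that 6 is invertible from the general form of his theorem. We complement it with a converse, and with a 3-nilpotent Lie algebra whose reduced Koszul map is nonzero.
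\end{abstract}
\maketitle

\section{Introduction}

Fix a commutative ring $R$, associative and unital, and a Lie algebra $\g$ over $R$. No finiteness or flatness assumption is made on $\g$. The {\bf Killing module} $\Kill(\g)$ is the target of the universal invariant symmetric bilinear map $\la\cdot,\cdot\ra$ on $\g$. The {\bf Koszul map} is
\[\eta:\Lambda^3\g\to\Kill(\g),\qquad x\we y\we z\mapsto\la x,[y,z]\ra,\]
and its restriction to 3-cycles induces the {\bf reduced Koszul map}
\[\bta:H_3(\g)\to\Kill(\g).\]
Over a field, $\bta=0$ means that the 3-form $J_B(x,y,z)=B(x,[y,z])$ is exact for each invariant symmetric bilinear form $B$.

This construction goes back to Koszul \cite[\S 11]{Kos}. For semisimple Lie algebras in characteristic zero, $\bta$ is an isomorphism. For nilpotent ones it is very often zero, as Magnin observed \cite{Mag}. The main theorem of \cite{Cor} explains why.

\begin{thm}[Cornulier {\cite[Theorem 1.2]{Cor}}]\label{main}
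If $R$ is a $\Q$-algebra and $\g$ is graded in a torsion-free abelian group $A$, then $\bta$ vanishes on $H_3(\g)_\alpha$ for all $\alpha\in A\smallsetminus\{0\}$.
\end{thm}

Our purpose is to give a simpler proof. We first describe the two closest lines of earlier work.

\smallskip

\noindent{\bf $\bullet$ The original proof.} In \cite[\S 4]{Cor}, one lifts the boundary map and the relations defining $\Kill(\g)$ to $\g\ot\g$, each in two ways. One then compares the operators acting on $\g_i\ot\g_j$ by $j-i$ and by $i+j$, and constructs a correcting operator on $\g^{\ot 3}$ to express the discrepancy in terms of the relations. The resulting identity is symmetrized and projected to $\Kill(\g)$. The argument divides by 2, to embed $\Lambda^2\g$ into $\g\ot\g$, and by 3, because $\eta$ is lifted as a sum over cyclic permutations.

\smallskip

\noindent{\bf $\bullet$ Exact forms and derivations.} Over a field of characteristic $\neq 2$, Neeb and Wagemann \cite{NW} establish an exact sequence containing
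\begin{equation}\label{nw}
H^1(\g,\g^*)\to(\Sym^2\g)^\g\to H^3(\g).
\end{equation}
They attribute part of it to Bordemann, and a homological version is due to Pirashvili \cite{Pir}. It says that $J_B$ is exact precisely when $B$ is the symmetrization of a 1-cocycle $\g\to\g^*$. Over a field, this opens a second route to Theorem \ref{main} (see Remark \ref{der}). In the same spirit, Conti, del Barco and Rossi \cite[Theorem 4.19]{CBR} use positive gradings of real or complex Lie algebras with an invariant metric to write invariant self-adjoint maps as self-adjoint parts of derivations.

\bigskip

We keep the weight $j-i$, which is Cornulier's idea, but we use it to define a map from $\Lambda^2\g$ directly to $\Kill(\g)$. There the three terms of a boundary become multiples of one and the same element, so nothing has to be lifted, corrected or symmetrized. What remains of the proof is the equality
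\[(j+k-i)+(k+i-j)+(i+j-k)=i+j+k.\]
No exact sequence, duality or division is involved, and we obtain a statement with no assumption on $R$ or $A$.

\begin{thm}\label{general}
Let $\g$ be graded in an abelian group $A$, and let $\phi:A\to(R,+)$ be a group homomorphism. Then $\phi(\alpha)\eta(c)=0$ for every $\alpha\in A$ and every 3-cycle $c$ of degree $\alpha$.
\end{thm}

This contains Theorem \ref{main}. It also contains \cite[Theorem 4.1]{Cor}, which asserts the vanishing of $\bta$ in nonzero degrees when 6 is invertible and $\phi$ embeds $A$ into a subfield of $R$: in that case $\phi(\alpha)$ is a unit for $\alpha\neq 0$. Theorems \ref{main} and \ref{general} are proved in \S\ref{proofs}, from the definitions alone.

The rest of the paper is not needed for that proof. We recover some corollaries in \S\ref{conseq}, and show in \S\ref{converse} that over a field of characteristic $\neq 2$, Theorem \ref{general} detects every degree in which $\bta$ is forced to vanish. Finally, \cite{Cor} contains a 12-dimensional 7-nilpotent Lie algebra with $\bta\neq 0$, and leaves open whether there is a complex 3-nilpotent one. In Section \ref{example} we answer this question.

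\begin{thm}\label{threenil}
Over every field there is a 3-nilpotent Lie algebra of dimension 15 with $\bta\neq 0$.
\end{thm}

\section{Preliminaries}

\subsection{The Killing module and the Koszul map}

By definition, $\Kill(\g)$ is the $R$-module generated by symbols $\la x,y\ra$, bilinear in $x,y\in\g$, subject to the relations
\[\la x,y\ra=\la y,x\ra,\qquad\la[x,y],z\ra=\la x,[y,z]\ra.\]
These relations give
\begin{equation}\label{cyclic}
\la x,[y,z]\ra=\la y,[z,x]\ra=\la z,[x,y]\ra.
\end{equation}
The common value vanishes when two of $x,y,z$ are equal, and so defines $\eta(x\we y\we z)$.

The module $Z_3(\g)$ of 3-cycles is the kernel of the Chevalley-Eilenberg boundary $\bd:\Lambda^3\g\to\Lambda^2\g$, given by
\begin{equation}\label{boundary}
\bd(x\we y\we z)=x\we[y,z]+y\we[z,x]+z\we[x,y].
\end{equation}
It is classical that $\eta$ vanishes on 3-boundaries: its value on the boundary of $x\we y\we z\we t$ is $-2\la x,[y,[z,t]]+[z,[t,y]]+[t,[y,z]]\ra=0$. This only serves to define $\bta$, as we always work with cycles.

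\subsection{Gradings and nilpotency}

A {\em grading} of $\g$ in an abelian group $A$ is a module decomposition $\g=\bigoplus_{i\in A}\g_i$ with $[\g_i,\g_j]\subset\g_{i+j}$. The modules $\Lambda^n\g$ and $\Kill(\g)$ are then graded by total degree. The boundary maps and $\eta$ preserve degrees, so $Z_3(\g)$, $H_3(\g)$ and $\bta$ are graded too.

We call $\g$ {\em $k$-nilpotent} if all iterated brackets of $k+1$ elements are zero.

\section{Vanishing in nonzero degree}

\subsection{The proof}\label{proofs}

\begin{proof}[Proof of Theorem \ref{general}]
Let $D:\g\to\g$ be multiplication by $\phi(i)$ on each $\g_i$. The bilinear expression $\la x,Dy\ra-\la Dx,y\ra$ vanishes for $x=y$, so it defines a linear map $h:\Lambda^2\g\to\Kill(\g)$, with
\[h(x\we y)=\phi(j-i)\la x,y\ra\qquad(x\in\g_i,\;y\in\g_j).\]
For $x\in\g_i$, $y\in\g_j$, $z\in\g_k$, formulas (\ref{boundary}) and (\ref{cyclic}) give
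\begin{align*}
h\bd(x\we y\we z)&=\big(\phi(j+k-i)+\phi(k+i-j)+\phi(i+j-k)\big)\la x,[y,z]\ra\\
&=\phi(i+j+k)\,\eta(x\we y\we z).
\end{align*}
By linearity,
\begin{equation}\label{key}
h(\bd c)=\phi(\alpha)\eta(c)\qquad\text{for all }c\in(\Lambda^3\g)_\alpha.
\end{equation}
If $c$ is a cycle, the left-hand side is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $A$ is torsion-free, $\alpha$ is nonzero in the $\Q$-vector space $A\ot_\Z\Q$. Hence some homomorphism $A\to\Q$ maps $\alpha$ to 1. Compose it with $\Q\to R$ and apply Theorem \ref{general}.
\end{proof}

Up to constant factors, (\ref{key}) is the identity reached at the end of the original proof \cite[(4.1)]{Cor}.

\subsection{Consequences}\label{conseq}

The following statements are in \cite[\S 1]{Cor}, except for the explicit primitive and the extension to positive characteristic in the first one.

\begin{cor}
Let $R=K$ be a field and let $\g$ be graded in $A$. Let $B$ be an invariant symmetric bilinear form with $B(\g_i,\g_j)=0$ for $i+j\neq\alpha$. If a homomorphism $\phi:A\to K$ satisfies $\phi(\alpha)=1$, then $J_B$ is the coboundary $\omega\circ\bd$ of the 2-form
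\[\omega(x\we y)=\phi(j-i)B(x,y)\qquad(x\in\g_i,\;y\in\g_j).\]
\end{cor}
\begin{proof}
View $B$ as a linear form on $\Kill(\g)$, vanishing outside degree $\alpha$, and apply it to (\ref{key}) in each degree.
\end{proof}

\begin{cor}
Let $R$ be a $\Q$-algebra and let $\g$ be graded in the non-negative integers. Then $\bta$ is the reduced Koszul map of $\g_0$, extended by zero in positive degrees. In particular, $\bta=0$ if the grading is positive.
\end{cor}
\begin{proof}
We have $(\Lambda^*\g)_0=\Lambda^*\g_0$ and $\Kill(\g)_0=\Kill(\g_0)$, and Theorem \ref{main} applies in all other degrees.
\end{proof}

The next statement is obtained in \cite[\S 3]{Cor} by a separate argument. Since we never divide by 2, it now follows from the graded case.

\begin{cor}\label{twonil}
Over a field $K$ of characteristic $\neq 3$, every 2-nilpotent Lie algebra has $\bta=0$.
\end{cor}
\begin{proof}
Grade $\g$ in $\Z$ by taking $\g_2=[\g,\g]$ and any complement as $\g_1$. As $\g_2$ is central, (\ref{cyclic}) shows that $\eta$ vanishes outside degree 3. In degree 3, apply Theorem \ref{general} to the canonical map $\Z\to K$.
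\end{proof}

\begin{rem}\label{der}
The definition of $h$ makes sense for any derivation $D$, and then
\[h(x\we[y,z])=\eta(x\we Dy\we z+x\we y\we Dz-Dx\we y\we z).\]
Summing cyclically gives $h\bd=D\eta$, where $D$ acts on $\Kill(\g)$ by $D\la x,y\ra=\la Dx,y\ra+\la x,Dy\ra$. Thus, over any ring, all derivations annihilate the image of $\bta$. Over a field of characteristic $\neq 2$, this also follows by duality from the exactness of (\ref{nw}), applied to the 1-cocycles $x\mapsto B(Dx,\cdot)$.
\end{rem}

\subsection{A converse}\label{converse}

We test Theorem \ref{general} on a current Lie algebra.

\begin{prop}
Let $K$ be a field of characteristic $\neq 2$, let $A$ be an abelian group and let $\alpha\in A$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\bta$ vanishes in degree $\alpha$ for every Lie $K$-algebra graded in $A$;
\item some homomorphism $A\to(K,+)$ does not vanish at $\alpha$.
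\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{general}, (ii) implies (i). Assume (i), and let $\g=\mathfrak{so}_3(K)\ot K[A]$. It has the basis $e_{n,i}$ ($n\in\Z/3\Z$, $i\in A$), with $e_{n,i}$ of degree $i$ and
\[[e_{n,i},e_{n+1,j}]=e_{n+2,i+j},\qquad[e_{n,i},e_{n,j}]=0.\]
The symmetric form $B(e_{m,i},e_{n,j})=\delta_{m,n}\delta_{i+j,\alpha}$ is invariant. As $J_B$ is zero outside degree $\alpha$, it vanishes on $Z_3(\g)$ by (i). So $J_B=\omega\circ\bd$ for some linear form $\omega$ on $\Lambda^2\g$.

Put $f_n(i)=\omega(e_{n,i}\we e_{n,\alpha-i})$, and note that $f_n(\alpha)=-f_n(0)$. Evaluating $J_B$ on $e_{1,i}\we e_{2,j}\we e_{3,k}$, we get
\begin{equation}\label{func}
f_1(i)+f_2(j)+f_3(k)=1\qquad\text{whenever }i+j+k=\alpha.
\end{equation}
Comparing the triples $(i,j,k)$ and $(i+j,0,k)$, we see that $f_1(i+j)-f_1(i)$ does not depend on $i$. Hence $f_1-f_1(0)$ is a homomorphism, and likewise each $f_n-f_n(0)$ is one. Its value at $\alpha$ is $-2f_n(0)$. If (ii) failed, we would have $f_n(0)=f_n(\alpha)=0$ for all $n$, contradicting (\ref{func}) for the triple $(\alpha,0,0)$.
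\end{proof}

\section{A 3-nilpotent Lie algebra with $\bta\neq 0$}\label{example}

We now prove Theorem \ref{threenil}. The Lie algebra below is a quadratic extension of an abelian Lie algebra, in the sense of Kath and Olbrich \cite{KO}, and the cycle is modelled on that of the solvable example in \cite[\S 7.1]{Cor}. We check everything directly.

Over any field, let $\g$ be the vector space with basis $a_n,b_n,w_n,a'_n,b'_n$ ($n=1,2,3$), and write $w'_n=w_n$. Consider the five ordered triples
\[(a_1,b_1,w_1),\quad(a_2,b_2,w_2),\quad(a_3,b_3,w_3),\quad(a_1,a_2,a_3),\quad(b_1,b_2,b_3).\]
For each of these triples $(x,y,z)$, set
\[[y,z]=x',\qquad[z,x]=y',\qquad[x,y]=z',\]
and let basis vectors lying in no common triple commute. Two triples share at most one vector, so this defines an alternating bracket.

The vectors $a'_n$ and $b'_n$ are central. Hence a double bracket $[x,[y,z]]$ of basis vectors can be nonzero only if $[y,z]=\pm w_n$ for some $n$, and then $\{y,z\}=\{a_n,b_n\}$ and $x\in\{a_n,b_n\}$. So for three distinct basis vectors, each term of the Jacobi identity is zero, and $\g$ is a Lie algebra. All double brackets are central, so $\g$ is 3-nilpotent.

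Define a symmetric bilinear form $B$ by
\[B(a_n,a'_n)=B(b_n,b'_n)=B(w_n,w_n)=1,\]
the remaining pairs of basis vectors being orthogonal. For basis vectors $x,y,z$, the value $B(x,[y,z])$ is zero unless $(x,y,z)$ is a permutation of one of the five triples, in which case it is the sign of that permutation. It is thus unchanged by cyclic permutations, which means that $B$ is invariant.

Each of the five triples $(x,y,z)$ satisfies
\[\bd(x\we y\we z)=x\we x'+y\we y'+z\we z',\qquad J_B(x,y,z)=1.\]
Therefore the chain
\[c=\sum_{n=1}^3a_n\we b_n\we w_n-a_1\we a_2\we a_3-b_1\we b_2\we b_3\]
has $\bd c=\sum_nw_n\we w_n=0$ and $J_B(c)=3-2=1$. So $c$ is a cycle with $\eta(c)\neq 0$, and Theorem \ref{threenil} is proved.

\begin{rem}
By Corollary \ref{twonil}, the nilpotency length 3 is the least possible in characteristic $\neq 3$. We do not claim that the dimension 15 is minimal among 3-nilpotent examples.
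\end{rem}

\end{document}
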